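\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}

\title[Critical exponents for Baxter-type theorems]{Critical exponents for Baxter-type theorems and inverse block Toeplitz matrices of long-memory processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the autoregressive coefficients of an arbitrary stationary process must decay for its finite predictor coefficients to converge to them in $\ell_1$. For tails of order $n^{-\beta}$, the critical value of $\beta$ is $1/4$ for univariate processes. For multivariate processes it is $1/3$ if the forward and backward coefficients both decay, and $1/2$ if only the forward ones do. The values $1/4$ and $1/3$ are also critical for the strong convergence of solutions of Toeplitz and block Toeplitz systems. The upper bounds rest on an interior estimate for inverse Toeplitz matrices which needs no model for the singularities of the symbol.
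\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Fix $q\in\N$, and write $\int F$ for the mean of a function $F$ over the unit circle $\T$. Throughout, $\{X_k\}$ is a centered $\C^q$-valued stationary process with a spectral density $w$ such that $\log\det w$ is integrable. We put
\[
\gamma(k):=\int z^{-k}w,\qquad T_n(w):=(\gamma(s-t))_{1\le s,t\le n},\quad n\in\N\cup\{\infty\}.
\]
Let $\sum_{k=1}^n\phi_{n,k}X_{-k}$ be the best linear predictor of $X_0$ from $X_{-1},\dots,X_{-n}$, and let $\Sigma_n$ be its error covariance. With $w=hh^*$ and $h$ outer, the autoregressive (AR) coefficients $\phi_k$ are defined by
\[
\Phi(z):=h(0)h(z)^{-1}=I-\sum_{k\ge1}\phi_kz^k,
\]
and $\Sigma_\infty:=h(0)h(0)^*$. A tilde marks the corresponding backward quantities, that is, those of $\tilde w(z):=w(\bar z)$. We study
\[
\varepsilon_n:=\sum_{k=1}^n\|\phi_{n,k}-\phi_k\|,
\]
where $\|\cdot\|$ is the spectral norm. \emph{Baxter's inequality} is the bound $\varepsilon_n\le K\sum_{k>n}\|\phi_k\|$. Following \cite{IY}, we call a result of the form $\varepsilon_n\to0$ a \emph{Baxter-type theorem}. Such results underlie autoregressive spectral estimation and the sieve bootstrap; see \cite{KPP} and the references in \cite{IKP}.

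Baxter's inequality holds under short memory, that is, when $\gamma$ is summable and $\det w$ has no zeros \cite{Bax,CP,HD}. Under long memory it was proved in \cite{IK} for univariate processes whose AR and moving-average coefficients are both regularly varying, and in \cite{IKP} for vector ARFIMA processes; see \cite{Y} for multi-step prediction. For vector ARFIMA processes, Inoue and Yang \cite{IY} bounded the column sums of $T_n(w)^{-1}-T_\infty(w)^{-1}$ and deduced Baxter-type theorems for Toeplitz systems. These long-memory proofs sum explicit series whose terms are controlled through the precise form of the singularity of $w$. They leave open whether decay of the AR coefficients alone is enough.

To answer this question, we consider the following conditions for $\beta>0$:
\begin{gather}
\sum\nolimits_{k>n}\|\phi_k\|=O(n^{-\beta}),\tag{A$_\beta$}\\
\sum\nolimits_{k>n}(\|\phi_k\|+\|\tilde\phi_k\|)=O(n^{-\beta}).\tag{B$_\beta$}
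\end{gather}
They coincide for $q=1$. Only $\beta<1/2$ is of interest. Indeed, (A$_{1/2}$) makes $\Phi$ H\"older continuous of order $1/2$, so a zero of $\det\Phi$ on $\T$ would contradict the integrability of $w$. The process then has short memory, by Wiener's lemma. For $\beta<1/2$, the density $w$ may have infinitely many singularities of irregular shape.

Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1/2)$.
\begin{itemize}
\item[(i)] If $q=1$ and (A$_\beta$) holds, then $\varepsilon_n=O(n^{1/2-2\beta}(\log n)^\beta)$.
\item[(ii)] If $\beta>1/4$ and (B$_\beta$) holds, then $\varepsilon_n=O(n^{1-3\beta})$.
\item[(iii)] If (A$_\beta$) holds, then $\varepsilon_n=O(n^{1/2-\beta})$.
\end{itemize}
Moreover, let $e$ be smaller than the power of $n$ in (i), in (ii) with $\beta<1/3$, or in (iii). Then some process satisfying the corresponding assumption, with $q=1$, $2$ and $2$ respectively, has $\varepsilon_n>n^e$ for infinitely many $n$.
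\end{theorem}

The examples extend to $q>2$ by adding independent white noise components. Thus the critical value of $\beta$ is
\[
\tfrac14\ \ (q=1),\qquad \tfrac13\ \ (q\ge2,\text{ under (B$_\beta$)}),\qquad \tfrac12\ \ (q\ge2,\text{ under (A$_\beta$)}).
\]
Above it, $\varepsilon_n\to0$ for every process. Below it, $\sum_k\|\phi_{n,k}\|$ can be unbounded. We do not decide convergence at the endpoints $1/4$ and $1/3$.

Two consequences deserve mention. First, Baxter's inequality is false in general for every $\beta<1/2$, even when $w$ is $|1-z|^{-2d}$ times a positive continuous function. Second, for $q\ge2$, no condition (A$_\beta$) that allows long memory gives a Baxter-type theorem. In the positive direction, our estimates yield Baxter's inequality and the local bounds of \cite{IY} from conditions on the size of the coefficients alone.

The bound in (iii) is the Cauchy--Schwarz argument familiar from orthogonal polynomials \cite{Ger}. As far as we know, the bounds in (i) and (ii) and the three lower bounds are new. The standard results on uniform convergence of these polynomials assume that $\log w$ is continuous (see the survey in \cite{BN}), which excludes long memory. Two of our examples exploit the lack of norm control for inversion in the Wiener algebra \cite{Nik}. The third adapts the construction of Aptekarev, Denisov and Tulyakov \cite{ADT} for Steklov's problem.

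Section \ref{sec:2} states the upper and lower bounds from which Theorem \ref{thm:main} follows, and Section \ref{sec:3} gives two applications. The key estimate is derived in Section \ref{sec:4} and used in Section \ref{sec:5}. Sections \ref{sec:6}--\ref{sec:8} contain the examples.

\section{Upper and lower bounds and proof of Theorem \ref{thm:main}}\label{sec:2}

We write $\hat F(k)$ for the Fourier coefficients of $F$, and call the $k$ with $\hat F(k)\ne0$ its \emph{frequencies}. We put $\langle F,G\rangle:=\int G^*F$ and
\[
F^{[m]}:=\sum_{0\le k\le m}\hat F(k)z^k,\qquad \|F\|_{W_\beta}:=\sum_k(1+|k|)^\beta\|\hat F(k)\|,
\]
with $W:=W_0$. The letters $K$ and $c$ denote positive constants that may change from line to line. Let $\Phi_n:=I-\sum_{k\le n}\phi_{n,k}z^k$ and
\[
b:=\Sigma_\infty^{-1/2}\Phi,\qquad a(z):=\tilde\Phi(\bar z)^*\tilde\Sigma_\infty^{-1/2},\qquad f:=w^{-1}=b^*b=aa^*.
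\]
Under (A$_\beta$) with $\beta<1$, the function $b$ is H\"older continuous of order $\beta$ and $\|b-b^{[m]}\|_\infty=O(m^{-\beta})$. Under (B$_\beta$) the same holds for $a$. As in \cite{I23,IY}, the blocks of $T_\infty(w)^{-1}$ are $\sum_{j=1}^{s\wedge t}\hat a(s-j)\hat a(t-j)^*$, and we define
\[
\Delta_n^{s,t}:=\|(T_n(w)^{-1})^{s,t}-(T_\infty(w)^{-1})^{s,t}\|,\qquad C_{t,n}:=\sum_{s=1}^n\Delta_n^{s,t}.
\]
For $d\in(0,1/2]$, we also use the condition
\begin{equation}
\int 1_I\|w\|\le K|I|^{1-2d}\quad\text{for all arcs }I\subset\T.\tag{G$_d$}
\end{equation}
Every process satisfies (G$_{1/2}$).

The first theorem bounds a whole column of errors by a single block.

\begin{theorem}\label{thm:upper}
Let $\beta\in(0,1/2)$, and consider the following cases:
\begin{itemize}
\item[(i)] $q=1$, (A$_\beta$) holds, and $\lambda_n:=n^{1/2-\beta}(\log n)^\beta$;
\item[(ii)] (B$_\beta$) and (G$_d$) hold with $\beta\le d<2\beta$, and $\lambda_n:=n^{1/2+d-2\beta}$;
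\item[(iii)] (A$_\beta$) holds, and $\lambda_n:=n^{1/2}$.
\end{itemize}
In each case there exists $K$, independent of $n\ge2$, such that
\[
\varepsilon_n\le K\lambda_n\|\Sigma_n-\Sigma_\infty\|^{1/2}.
\]
In cases (i) and (ii), we also have $C_{t,n}\le K\lambda_n(\Delta_n^{t,t})^{1/2}$ for $1\le t\le n$.
\end{theorem}

For instance, a univariate process with (A$_\beta$) and $\Sigma_n-\Sigma_\infty=O(1/n)$ has $\varepsilon_n=O((\log n/n)^\beta)$, whatever its singularities are. The proof of Theorem \ref{thm:upper} is in Section \ref{sec:5}.

The next three theorems give the lower bounds.

\begin{theorem}\label{thm:ex1}
Let $0<\beta<d<1/2$ and $e<\frac12-\frac{\beta}{2d}-\beta$. There exists a real univariate process with $\Phi\in W_\beta$ such that $|1-z|^{2d}w$ is positive and continuous, and $\varepsilon_n>n^e$ for infinitely many $n$.
\end{theorem}

\begin{theorem}\label{thm:ex2}
Let $0<\beta<d<1/2$ and $e<\frac12-\frac{\beta}{2d}$. There exists a real bivariate process with $\Phi\in W_\beta$ such that $\varepsilon_n>n^e$ for infinitely many $n$.
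\end{theorem}

\begin{theorem}\label{thm:ex3}
Let $1/4<\beta<1/3$ and $e<1-3\beta$. There exists a $\C^2$-valued process with $\Phi,\tilde\Phi\in W_\beta$ such that $\varepsilon_n>n^e$ for infinitely many $n$.
\end{theorem}

Theorems \ref{thm:ex1} and \ref{thm:ex2} are proved in Section \ref{sec:7}, and Theorem \ref{thm:ex3} in Section \ref{sec:8}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Comparing the best predictor with the truncated one, we get
\begin{equation}\label{eq:trunc}
0\le\Sigma_n-\Sigma_\infty\le\int(\Phi-\Phi^{[n]})w(\Phi-\Phi^{[n]})^*.
\end{equation}
Hence $\|\Sigma_n-\Sigma_\infty\|=O(n^{-2\beta})$ under (A$_\beta$). The upper bounds now follow from Theorem \ref{thm:upper}, with $d=1/2$ in case (ii). Since $\Phi\in W_\beta$ implies (A$_\beta$), the lower bounds follow from Theorems \ref{thm:ex1}--\ref{thm:ex3}, with $d$ close to $1/2$ in the first two.
\end{proof}

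\section{Applications}\label{sec:3}

\subsection{Baxter's inequality and local approximations}
For $d\in(0,1/2)$, consider the condition
\begin{equation}
\|\phi_k\|+\|\tilde\phi_k\|=O(k^{-1-d}),\qquad\|\gamma(k)\|=O(k^{2d-1}),\qquad k\to\infty.\tag{S$_d$}
\end{equation}

\begin{theorem}\label{thm:local}
We assume (S$_d$). Then $\varepsilon_n=O(n^{-d})$, and there exists $K$ such that
\[
C_{t,n}\le Kn^{1/2-d}(n+1-t)^{-1/2}\min(t,n+1-t)^{-d},\qquad 1\le t\le n.
\]
In particular, Baxter's inequality holds if $\sum_{k>n}\|\phi_k\|\ge cn^{-d}$.
\end{theorem}

For fixed $\delta\in(0,1)$, this bound is of order $n^{-d}t^{-d}$ when $t\le\delta n$, and of order $n^{1/2-d}(n+1-t)^{-1/2-d}$ when $t>\delta n$. These are the bounds of \cite[Theorem 1.1]{IY} for vector ARFIMA processes, which satisfy (S$_d$).

\subsection{Block Toeplitz systems}
For a sequence $\mathbf y=(y_t)_{t\ge1}$ in $\C^q$, let $(z_s):=T_\infty(w)^{-1}\mathbf y$ and $(z_{s,n})_{s\le n}:=T_n(w)^{-1}(y_t)_{t\le n}$.

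\begin{theorem}\label{thm:systems}
Let $\beta_1:=1/4$ and $\beta_q:=1/3$ for $q\ge2$. We assume either (B$_\beta$) with $\beta>\beta_q$, or (S$_d$). Then $\sup_{t\le n}C_{t,n}<\infty$, and
\begin{equation}\label{eq:systems}
\lim_{n\to\infty}\sum_{s=1}^n|z_s-z_{s,n}|=0\quad\text{whenever}\quad\sum_t|y_t|<\infty.
\end{equation}
For each $\beta<\beta_q$, both conclusions fail for some $w$ satisfying (B$_\beta$).
\end{theorem}

\section{Key upper bound}\label{sec:4}

For $\C^q$-valued $u$, put $\|u\|_w^2:=\int u^*wu$. Let $\mathcal G_n$ be the set of $u$ with $\|u\|_w<\infty$ such that $U:=wu$ satisfies $\hat U(k)=0$ for $1\le k\le n$. The errors in Theorem \ref{thm:upper} are coefficients of such functions. We show that these coefficients are small away from the ends of $\{1,\dots,n\}$.

Fix a smooth function $\psi$ supported in $[1/2,2]$ with $\sum_{j\ge0}\psi(x/2^j)=1$ for $x\ge1$.

\begin{lemma}\label{lem:piece}
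We assume (B$_\beta$) and (G$_d$) with $\beta\le d$. Let $U=wu$, $k_0\in\mathbb Z$ and $M\ge1$. Let $U'$ have the coefficients $\psi(\pm(k-k_0)/M)\hat U(k)$, for either choice of sign. Then
\[
\|U'\|_2\le KM^d\|u\|_w,\qquad\|bU'\|_2+\|a^*U'\|_2\le KM^{d-\beta}\|u\|_w.
\]
\end{lemma}

\begin{proof}
We have $U'=\kappa*U$ with $|\kappa(\theta)|\le KM(1+M|\theta|)^{-3}$ for $|\theta|\le\pi$. Put $\kappa_M(\theta):=M(1+M|\theta|)^{-2}$. Summing (G$_d$) over arcs of length $1/M$ gives $\kappa_M*\|w\|\le KM^{2d}$. Since $|U|\le\|w\|^{1/2}|w^{1/2}u|$, the Cauchy--Schwarz inequality yields
\[
(\kappa_M*|U|)^2\le KM^{2d}\,\kappa_M*|w^{1/2}u|^2.
\]
Thus $\|\kappa_M*|U|\|_2\le KM^d\|u\|_w$, which gives the first bound. By the H\"older continuity of $b$,
\[
|bU'-\kappa*(bU)|\le KM^{-\beta}\,\kappa_M*|U|.
\]
Also $\|\kappa*(bU)\|_2\le K\|bU\|_2=K\|u\|_w$. This bounds $bU'$, and $a^*U'$ is treated in the same way.
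\end{proof}

\begin{proposition}\label{prop:interior}
Let $u\in\mathcal G_n$, let $m\in\N$ with $2m<n$, and put $v:=\sum_{m<k\le n-m}\hat u(k)z^k$. In cases (i) and (ii) of Theorem \ref{thm:upper}, we have, respectively,
\[
\|v\|_2\le K\Big(\frac{\log n}{m}\Big)^{\beta}\|u\|_w\qquad\text{and}\qquad\|v\|_2\le Km^{d-2\beta}\|u\|_w.
\]
\end{proposition}

\begin{proof}
In both cases we start from $\|v\|_2^2=\langle u,v\rangle=\langle U,fv\rangle$.

\emph{Case (i).} If $p$ is a trigonometric polynomial of degree at most $m$, then $pv$ has frequencies in $[1,n]$, so $\langle U,pv\rangle=0$. Hence
\begin{equation}\label{eq:fp}
\|v\|_2^2\le\|u\|_w\,\|w^{1/2}(f-p)v\|_2.
\end{equation}
We construct $p$ so that it nearly vanishes wherever $w$ is large. Let
\[
r:=\lceil\log n\rceil+1,\qquad N:=\lfloor m/r\rfloor+1,\qquad D(\theta):=\frac{\sin(N\theta/2)}{N\sin(\theta/2)},
\]
and $\kappa:=D^{2r}/\int D^{2r}$, a nonnegative kernel of degree at most $m$. We have $1=D(0)^{2r}\le(2m+1)\int D^{2r}$, and $|D(\theta)|\le1/3$ for $\eta:=3\pi r/m\le|\theta|\le\pi$. So $\kappa$ has mass at most $1/n$ outside $[-\eta,\eta]$.

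Choose $\lambda=K\eta^\beta$ so that $|b|$ changes by at most $\lambda$ over a distance $\eta$. Put $F:=(|b|-\lambda)_+^2$ and $p:=\kappa*F$. For $|\theta-\theta'|\le\eta$, we have
\[
(|b(\theta)|-2\lambda)_+^2\le F(\theta')\le|b(\theta)|^2,
\]
and therefore $|f(\theta)-F(\theta')|\le4\lambda|b(\theta)|$. It follows that $|f-p|\le4\lambda|b|+\|f\|_\infty/n$. Since $w^{1/2}|b|=1$ and $\|v\|_\infty\le n^{1/2}\|v\|_2$,
\[
\|w^{1/2}(f-p)v\|_2\le\big(4\lambda+\|f\|_\infty\|w\|_1^{1/2}n^{-1/2}\big)\|v\|_2.
\]
Together with \eqref{eq:fp}, this gives the claim.

\emph{Case (ii).} For $M=2^jm$, $j\ge0$, let $U_M^+$ and $U_M^-$ have the coefficients
\[
\psi\Big(\frac{k-n+m}{M}\Big)\hat U(k)\qquad\text{and}\qquad\psi\Big(\frac{m+1-k}{M}\Big)\hat U(k).
\]
Since $\hat U$ is bounded and vanishes on $[1,n]$, and since $fv\in W$, we have $\langle U,fv\rangle=\sum_M\langle U_M^++U_M^-,fv\rangle$. The frequencies of $bU_M^+$ exceed $n-m+M/2$, while those of $b^{[M/2]}v$ do not. By Lemma \ref{lem:piece},
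\[
|\langle U_M^+,fv\rangle|=|\langle bU_M^+,(b-b^{[M/2]})v\rangle|\le KM^{d-2\beta}\|u\|_w\|v\|_2.
\]
Likewise $\langle U_M^-,fv\rangle=\langle a^*U_M^-,(a-a^{[M/2]})^*v\rangle$ obeys the same bound. As $d<2\beta$, we can sum over $M$.
\end{proof}

\section{Proofs of Theorems \ref{thm:upper}, \ref{thm:local} and \ref{thm:systems}}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We claim that
\begin{equation}\label{eq:l1}
\sum_{k=1}^n|\hat u(k)|\le K\lambda_n\|u\|_w,\qquad u\in\mathcal G_n.
\end{equation}
Since $f$ is bounded, $\|u\|_2\le K\|u\|_w$. This settles case (iii), and bounds the terms $k=1,n$ in the other cases. Split the remaining $k$ into the sets $m<\min(k,n+1-k)\le2m$ with $m=1,2,4,\dots$. Each has at most $2m$ elements. Applying the Cauchy--Schwarz inequality and Proposition \ref{prop:interior} to each set and summing, we get \eqref{eq:l1}.

For $\xi\in\C^q$, the normal equations show that $u:=z^{n+1}(\Phi_n-\Phi)^*\xi$ belongs to $\mathcal G_n$ and that $\|u\|_w^2=\xi^*(\Sigma_n-\Sigma_\infty)\xi$. Also $\hat u(n+1-k)=(\phi_k-\phi_{n,k})^*\xi$ for $1\le k\le n$. Letting $\xi$ run over an orthonormal basis, we obtain the bound for $\varepsilon_n$.

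Next, the $s$th coefficient of $c_t:=z^ta(a^{[t-1]})^*$ is $(T_\infty(w)^{-1})^{s,t}$. Since
\[
wc_t=z^t\{I-(a^{-1})^*(a-a^{[t-1]})^*\},
\]
the $s$th coefficient of $wc_t$ is $\delta_{st}I$ for $s\ge1$. Therefore
\begin{equation}\label{eq:column}
u:=c_t\xi-\sum_{s=1}^nz^s(T_n(w)^{-1})^{s,t}\xi\in\mathcal G_n,\qquad\|u\|_w^2=\langle wu,c_t\xi\rangle=\xi^*\hat u(t).
\end{equation}
So $\Delta_n^{t,t}=\max_{|\xi|=1}\|u\|_w^2$, and \eqref{eq:l1} gives the bound for $C_{t,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The Fej\'er means of order $m$ of $\operatorname{tr}w$ are $O(m^{2d})$, which gives (G$_d$). So case (ii) of Theorem \ref{thm:upper} applies, with $\beta=d$ and $\lambda_n=n^{1/2-d}$.

We have $\|T_M(w)\|=O(M^{2d})$. If $\|\hat F(k)\|=O(k^{-1-d})$, the part of $F$ with frequencies in $(M,2M]$ has $L_2$ norm $O(M^{-1/2-d})$. Summing over dyadic $M$, we find that, for $F$ with nonnegative frequencies,
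\begin{equation}\label{eq:tail}
\|(F-F^{[m]})w^{1/2}\|_2=O(m^{-1/2}).
\end{equation}
By \eqref{eq:trunc}, $\|\Sigma_n-\Sigma_\infty\|=O(1/n)$. Hence $\varepsilon_n=O(n^{-d})$.

Let $u$ be as in \eqref{eq:column} with $|\xi|=1$, and put $m:=n+1-t$. For $M=2^jm$, let $U_M$ have the coefficients $\psi((k-t)/M)\hat U(k)$. The frequencies of $c_t$ are positive, so $\|u\|_w^2=\sum_M\langle U_M,c_t\xi\rangle$. Write $c_t=z^t(b^*b-a\rho^*)$, where $\rho:=a-a^{[t-1]}$ satisfies $\|\rho\|_\infty\le Kt^{-d}$. Comparing frequencies and using Lemma \ref{lem:piece}, we get
\begin{align*}
|\langle U_M,c_t\xi\rangle|&\le|\langle bU_M,z^t(b-b^{[M/2]})\xi\rangle|+|\langle U_M,z^t(a-a^{[M/2]})\rho^*\xi\rangle|\\
&\le K(M^{-1/2-d}+M^{-1/2}t^{-d})\|u\|_w.
\end{align*}
Thus $(\Delta_n^{t,t})^{1/2}\le Km^{-1/2}\min(t,m)^{-d}$, and Theorem \ref{thm:upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
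We may assume $\beta<1/2$. The norm $\|u\|_w$ in \eqref{eq:column} is the distance from $c_t\xi$ to the polynomials with frequencies in $[1,n]$. Testing with $z^ta^{[n-t]}(a^{[t-1]})^*\xi$ gives $\Delta_n^{t,t}\le K(n+1-t)^{-2\beta}$. By Theorem \ref{thm:upper} or Theorem \ref{thm:local},
\[
\max_{t\le(n+1)/2}C_{t,n}\to0,\qquad n\to\infty,
\]
and the same holds for $\tilde w$. The block columns of $T_\infty(w)^{-1}$ have $\ell_1$ norm at most $\|a\|_W^2$. So the first half of the block columns of $T_n(w)^{-1}$ are bounded in $\ell_1$. As in \cite{IY}, the second half are bounded because
\[
(T_n(w)^{-1})^{n+1-s,n+1-t}=(T_n(\tilde w)^{-1})^{s,t}.
\]
Hence $\sup C_{t,n}<\infty$. The sum in \eqref{eq:systems} is at most $\sum_{t\le n}C_{t,n}|y_t|+\|a\|_W^2\sum_{t>n}|y_t|$, which tends to zero by dominated convergence.

Finally, the first block column of $T_{n+1}(\tilde w)^{-1}$ consists of the coefficients $\hat\Phi_n(k)^*\Sigma_n^{-1}$, $0\le k\le n$. For $\beta<\beta_q$, it is unbounded in $\ell_1$ in the examples of Theorem \ref{thm:main}(i) and (ii).
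\end{proof}

\section{Preliminaries for the lower bounds}\label{sec:6}

By a \emph{model} we mean
\[
\Gamma=A\qquad\text{or}\qquad\Gamma=\begin{pmatrix}1&-g\\0&A\end{pmatrix},
\]
where $A,g\in W_\beta$ are holomorphic in the unit disk $\D$, $g(0)=0$ and $1/A\in H_2$. It defines a process with $w=\Gamma^{-1}(\Gamma^{-1})^*$ and $\Phi=\Gamma(0)^{-1}\Gamma$.

From now on we work with row vectors, and $\langle u,v\rangle_w:=\int uwv^*$. In the bivariate case,
\[
\|u\|_w^2=\|u_1\|_2^2+\|(u_1g+u_2)/A\|_2^2.
\]
Let $\cP_n$ be the space of rows with frequencies in $[1,n]$. The rows of $\Phi$ and $\Phi_n$ are orthogonal to $\cP_n$. If $u\perp\cP_n$, then splitting $u-\tilde u$ along $\cP_n$ and its complement gives
\begin{equation}\label{eq:approx}
\|u-\tilde u\|_w\le\operatorname{dist}_w(u-\tilde u,\cP_n)+\sup_{v\in\cP_n,\ \|v\|_w\le1}|\langle\tilde u,v\rangle_w|
\end{equation}
for any $\tilde u$. We use this to identify finite predictors approximately.

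\begin{lemma}\label{lem:glue}
Let $\mathcal M$ be a nonempty set of models, with the distance $\|\Gamma-\Gamma'\|_{W_\beta}+\|w-w'\|_1$. Suppose that, for each $\Gamma\in\mathcal M$ and $\delta>0$, there is a model in $\mathcal M$ within $\delta$ of $\Gamma$ that has $\varepsilon_n>n^e$ for some $n>1/\delta$. Then some limit of models in $\mathcal M$ is a model with $\varepsilon_n>n^e$ for infinitely many $n$.
\end{lemma}

\begin{proof}
For fixed $n$, the quantity $\varepsilon_n$ is continuous in this distance. Apply the hypothesis repeatedly, with $\delta_j$ decreasing so fast that the models converge and every strict inequality already obtained survives in the limit. The functions $1/A_j$ are bounded in $H_2$, so the limit is a model.
\end{proof}

\section{Proofs of Theorems \ref{thm:ex1} and \ref{thm:ex2}}\label{sec:7}

Fix an integer $r\ge3$, and let $\mu:=(r\beta+1)/(d-\beta)$ and $B:=32(r+2)$. For a large power $J$ of $2$, put
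\[
L:=\lceil J^\mu\rceil,\qquad N_j:=B^jLJ^{j-1},\qquad N:=N_{r+1}.
\]
Then
\begin{equation}\label{eq:scales}
N\asymp J^{\mu+r},\qquad N^\beta L^{-d}\asymp J^{-1},\qquad\lim_{r\to\infty}\frac{r/2}{\mu+r}=\frac12-\frac{\beta}{2d}.
\end{equation}
Let $R=J^{-1/2}\sum_{i=1}^J\pm z^i$ be a normalized Rudin--Shapiro polynomial, so that $\|R\|_\infty\le\sqrt2$ (see \cite{Rud}). For small $s>0$, define $\tau:=s^{r+2}$ and
\begin{gather*}
\chi:=\frac{(1-z^L)^2}{2L(1-z)},\qquad x_j:=R(z^{N_j}),\qquad Y:=x_1+\dots+x_r,\qquad H:=\chi Y,\\
P:=1-sH,\qquad Q:=\sum_{i=0}^{2r+2}(sH)^i,\qquad\Psi:=\chi^r|\chi|^2x_1\cdots x_r.
\end{gather*}
The polynomial $\chi$ has $2L$ coefficients $\pm1/(2L)$. Hence $\|\chi\|_W=1$, $\|\chi\|_2^2=1/(2L)$ and $\|H\|_\infty\le2r$. Also $PQ=1-(sH)^{2r+3}$.

In this section, constants may depend on $r$ and on the starting model, but not on $s$ or $J$, unless marked by a subscript.

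\begin{lemma}\label{lem:RS}
Let $F$ be $(1-z)^d$ times a polynomial.
\begin{itemize}
\item[(i)] We have $\|\chi/(1-z)^d\|_W=O(L^d)$. The functions $FH$, $z^NF\chi$ and $z^{2N}F\chi$ have $W_\beta$ norm $O(J^{-1/2})$.
\item[(ii)] The polynomials $\chi Q$ and $\chi PQ$ have degree at most $N/8$. The frequencies of $\Psi$ lie in $[1,N/8]$, and $\|\Psi\|_2=O(L^{-1/2})$. The coefficients of $\Psi$ and $\Psi/\chi$ are at most $J^{-r/2}/L$ in modulus.
\item[(iii)] For small $s$, both $\langle|\chi|^2Q,\Psi\rangle$ and $\langle|\chi Q|^2,\Psi\rangle$ have modulus at least $cs^r/L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\sigma=\pm d$, the $i$th coefficient of $(1-z)^\sigma\chi$ is $(e_i-2e_{i-L}+e_{i-2L})/(2L)$, where the $e_i$ are the coefficients of $(1-z)^{\sigma-1}$. We have $e_i=O(i^{-\sigma})$, with second differences $O(i^{-\sigma-2})$. So the coefficients with $i\le4L$ have total modulus $O(L^{-\sigma})$, and the others are $O(Li^{-\sigma-2})$. This gives the first claim, and also $\|z^jF\chi\|_{W_\beta}=O(N^\beta L^{-d})$ for $0\le j\le2N$. Now use $\|Y\|_W=rJ^{1/2}$ and \eqref{eq:scales}.

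(ii) The claims on frequencies follow from $\deg H\le2N/B$ and $N_1=BL$, and the $L_2$ bound from $|\Psi|\le K|\chi|$. The monomials of $x_1\cdots x_r$ have coefficients $\pm J^{-r/2}$, and their frequencies are distinct multiples of $N_1$. The factor $\chi^r|\chi|^2$ has coefficients at most $1/(2L)$, with frequencies in an interval shorter than $N_1$. The same is true of $\chi^r\bar\chi$.

(iii) Expand in $s$. The terms of order greater than $r$ contribute $O(s^{r+1}/L)$. Each other term is a multiple of
\[
\int\rho\,Y^i\,\overline{Y^{i'}x_1\cdots x_r},\qquad i+i'\le r,
\]
where $\rho$ is a product of at most $2r+4$ factors $\chi$ or $\bar\chi$. The frequencies of $\rho$ lie in $[-N_1/8,N_1/8]$. Each monomial of the remaining factor has a frequency $\sum_jm_jN_j$, where $m_jN_j$ comes from the factors $x_j$ and $\bar x_j$, and $|m_j|\le(r+1)J$. Unless all $m_j$ vanish, this frequency has modulus at least $N_1/2$. But $m_j=0$ requires a factor $x_j$ from $Y^i$. So only $i=r$, $i'=0$ contributes, and both inner products equal
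\[
r!\,s^r\int|\chi|^{2r+4}+O(s^{r+1}/L).
\]
Finally, $|\chi(e^{i\theta})|\ge1/\pi$ for $\pi/(2L)\le\theta\le\pi/L$.
\end{proof}

Let $A_0=(1-z)^dp$, where $p$ is a real polynomial with $p(0)=1$ and no zeros in $\overline\D$. Put
\[
\Theta:=A_0/\overline{A_0},\qquad y:=\tau z^{2N}\chi\overline Q\,\Theta.
\]
The function $\Theta$ has bounded variation, so $\hat\Theta(k)=O(1/|k|)$. Only the frequencies of $\Theta$ below $-N/4$ contribute to those of $y$ up to $3N/2$. Hence
\begin{equation}\label{eq:y}
\sum_{k\le3N/2}|\hat y(k)|^2=O(1/N),\qquad\|y\|_2=O(\tau L^{-1/2}).
\end{equation}
We will also use \eqref{eq:tail} with the weight $|1-z|^{-2d}$.

\begin{proof}[Proof of Theorem \ref{thm:ex1}]
Let $\mathcal M$ consist of the models $A_0$ just described. Starting from one of them, put $n:=3N/2$ and
\[
A_1:=A_0(P-sz^N\chi),\qquad A:=A_1+\tau z^{2N}\chi A_0.
\]
Then $A/A_0$ is a real polynomial that equals $1$ at the origin and is $1+O(s)$ on $\overline\D$. So $A\in\mathcal M$, and its density $w$ is within $O(s)$ of $|A_0|^{-2}$ in $L_1$. Also $\|A-A_0\|_{W_\beta}=O(J^{-1/2})$.

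We compare $u:=\Phi_n-A$ with
\[
\tilde u:=-\overline{A_1}\,y=\tau A_0\{sz^N|\chi|^2\overline Q-z^{2N}\chi\overline{PQ}\}.
\]
First,
\[
A+\tilde u=A_0\{P-sz^N\chi+s\tau z^N|\chi|^2\overline Q\}+\tau z^{2N}\chi A_0(s\overline H)^{2r+3}.
\]
The expression in braces is a bounded polynomial of degree at most $9N/8$ with constant term $1$. Replacing the factor $A_0$ in front of it by $A_0^{[N/4]}$ gives an element of $1+\cP_n$. By \eqref{eq:tail},
\[
\operatorname{dist}_w(u-\tilde u,\cP_n)=O(\tau^2L^{-1/2}+N^{-1/2}).
\]
Second, let $v\in\cP_n$ with $\|v\|_w\le1$. Since $w=|A_1|^{-2}(1+O(\tau))$,
\[
\langle\tilde u,v\rangle_w=-\langle y,v/\overline{A_1}\rangle+O(\tau\|y\|_2).
\]
The function $v/\overline{A_1}$ is bounded in $L_2$ and has no frequency above $n$. Therefore \eqref{eq:y} and \eqref{eq:approx} give
\[
\|(u-\tilde u)/A_0\|_2=O(\tau s^{r+2}L^{-1/2}+N^{-1/2}).
\]

By Lemma \ref{lem:RS}(ii) and (iii),
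\[
\Big|\int\frac{\tilde u}{A_0}z^{-N}\Psi\Big|=s\tau\,|\langle|\chi|^2Q,\Psi\rangle|\ge c\tau s^{r+1}/L.
\]
Replacing $\tilde u$ by $u$ changes the integral by $O(\tau s^{r+2}/L+(NL)^{-1/2})$. Fix $s$ small and let $J\to\infty$, so that $N/L\to\infty$. Then
\[
\frac{c_s}{L}\le\Big|\int u\,\frac{\chi}{A_0}\,z^{-N}\frac{\Psi}{\chi}\Big|\le K\|u\|_W\,L^d\,\frac{J^{-r/2}}{L}.
\]
By \eqref{eq:scales}, $\|u\|_W\ge c_sJ^{r/2-1}n^{-\beta}$. Since $\|u\|_W=\varepsilon_n+O(n^{-\beta})$, we get $\varepsilon_n>n^e$ for large $J$, provided $r$ was chosen large enough.

Lemma \ref{lem:glue} now applies. Each step multiplies $p$ by $1+O(s)$, with $s$ as small as we please. So we can make the polynomials $p$ converge uniformly to a function without zeros in $\overline\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex2}]
Let $\mathcal M$ consist of the bivariate models with entries $A_0$ as above and $g_0=(1-z)^dp_1$, where $p_1$ is a real polynomial with $p_1(0)=0$. Put $n:=N$ and
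\[
A:=A_0P,\qquad g:=g_0+g',\qquad g':=\tau z^{2N}\chi A_0.
\]
The new model is in $\mathcal M$, at distance $O(s+J^{-1/2})$ from the old one.

Let $G$ be the part of $\tau^2|\chi Q|^2$ with positive frequencies. Then $\deg G\le N/8$, $\|G\|_2=O(\tau^2L^{-1/2})$ and $\|G\|_\infty=O(\log N)$. We compare the first row $u$ of $\Phi_n-\Phi$ with $\tilde u:=(-G,\,g'+Gg_0)$. Since $(1,-g)+\tilde u=(1-G)(1,-g_0)$, replacing $g_0$ by $g_0^{[N/4]}$ gives
\[
\operatorname{dist}_w(u-\tilde u,\cP_n)=O(N^{-1/2}\log N).
\]

Let $v\in\cP_n$ with $\|v\|_w\le1$, and put $V:=v_1g_0+v_2$. We have $\tilde u_1g+\tilde u_2=(1-G)g'$ and $|g'/A|=\tau|\chi/P|$. Hence $\|V/A\|_2\le2$ and
\[
\langle\tilde u,v\rangle_w=\langle\tau^2|\chi/P|^2-G,v_1\rangle+\int\frac{g'\overline V}{|A|^2}+O(\tau^3L^{-1/2}).
\]
The first term is $O(\tau^2s^{2r+3}L^{-1/2})$, because $1/P=Q+O(s^{2r+3})$.

In the second term, replace $V$ by $V':=v_1g_0^{[N/4]}+v_2$. By \eqref{eq:tail} and $\|v_1\|_\infty\le N^{1/2}$, the function $(V-V')/A$ has $L_1$ norm $O(N^{-1/2})$ and $L_2$ norm $O(1)$. The second term is therefore $\langle g'/\overline A,V'/\overline A\rangle+O(N^{-1/2})$. Here $V'/\overline A$ is bounded in $L_2$ and has no frequency above $5N/4$, while $g'/\overline A=y+O(\tau s^{2r+3}|\chi|)$. By \eqref{eq:y} and \eqref{eq:approx},
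\[
\|u_1+G\|_2=O(\tau^2s^{r+1}L^{-1/2}+N^{-1/2}\log N).
\]

Lemma \ref{lem:RS} gives $|\langle G,\Psi\rangle|\ge c\tau^2s^r/L$. So, for fixed small $s$ and large $J$,
\[
c_s/L\le|\langle u_1,\Psi\rangle|\le\|u_1\|_WJ^{-r/2}/L.
\]
The $(1,1)$ entries of the $\phi_k$ vanish, so $\varepsilon_n\ge\|u_1\|_W\ge c_sJ^{r/2}$. We conclude by \eqref{eq:scales} and Lemma \ref{lem:glue}.
\end{proof}

\section{Proof of Theorem \ref{thm:ex3}}\label{sec:8}

Fix a small $\epsilon>0$, and put $d:=1/2-\epsilon$ and $\alpha:=1-\epsilon$. For $n$ divisible by $4$, let
\[
\eta:=n^{\epsilon-1},\qquad\ell:=n^{-(\beta+3\epsilon)/d},\qquad\kappa:=n^{-\beta-\epsilon}.
\]
Since $1/4<\beta<1/3$, we can choose $\epsilon$ so that, as $n\to\infty$,
\begin{equation}\label{eq:par}
\eta^{3/4}\le\ell\le\eta^{1/2},\qquad\kappa n^{1/2-\beta}\to0,\qquad\frac{\kappa\ell/\eta}{1+n^e}\to\infty.
\end{equation}
Constants may now depend on $\epsilon$ and on the starting model, but not on $n$.

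Let $\mathcal M$ consist of the bivariate models of the following form. The entry $A$ equals $(1-z)^dp$, with $p$ holomorphic and zero-free in a neighborhood of $\overline\D$. The entry $g$ is the part of $\overline Ap_1$ with positive frequencies, for a polynomial $p_1$.

We first check that this form controls the backward coefficients, even if we only know that $A,p_1\in W_\beta$. Direct multiplication gives $w^{-1}=\Gamma_-^*\Omega\Gamma_-$, where
\[
\Gamma_-:=\begin{pmatrix}1&\overline Ap_1-g\\0&\overline A\end{pmatrix},\qquad\Omega:=\begin{pmatrix}1&-p_1\\-\overline{p_1}&1+|p_1|^2\end{pmatrix}.
\]
A positive definite matrix function $\Omega\in W_\beta$ can be written as $\Omega_+\Omega_+^*$, where $\Omega_+^{\pm1}\in W_\beta$ are holomorphic in $\D$ (Wiener--Hopf factorization; see \cite{CG}). The function $\Gamma_-^*\Omega_+$ is outer, so it equals $a$ up to a constant unitary factor. Hence $\tilde\Phi\in W_\beta$. It thus suffices to verify the hypothesis of Lemma \ref{lem:glue} while changing $p_1$ arbitrarily little in $W_\beta$.

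Start from $A_0=(1-z)^dp$ and $p_1$. Put
\[
\zeta:=1+\eta-z,\qquad A_\eta:=\zeta^dp,\qquad E:=(1-\eta/\zeta)^d,
\]
so that $A_0=A_\eta E$. We have $1-E=\sum_{j\ge1}t_j(\eta/\zeta)^j$, with $0\le t_j\le Kj^{-1-d}$ and $\sum t_j=1$. Moreover, $(\eta/\zeta)^j$ is a probability generating function with mean $j/\eta$. Hence
\begin{equation}\label{eq:E}
|1-E|\le\eta/|\zeta|,\qquad\|E\|_W\le2,\qquad\|E\|_{W_\beta}=O(\eta^{-\beta}).
\end{equation}

\subsection*{Step 1: a polynomial of degree $n$}
The ansatz of this step and the continuation in Step 2 follow \cite{ADT}. Let $\omega:=e^{-i\ell}z$, $\xi_t:=1+t-\omega$, and
\[
\varrho:=\ell/\xi_\ell,\qquad\sigma:=(\xi_\eta/\xi_\ell)^\alpha=\{1-(1-\eta/\ell)\varrho\}^\alpha,\qquad R:=A_\eta\varrho,\qquad S:=A_\eta\sigma.
\]
We have $\|\varrho\|_W=1$ and $\|(1-\omega)\varrho\|_W\le2\ell$, hence $\|(1-\omega^k)\varrho\|_W\le2\min(1,k\ell)$. Since $\hat A_\eta(k)=O(k^{-1-d})$ and $A_\eta(e^{i\ell})=O(\ell^d)$, it follows that $\|R\|_W=O(\ell^d)$. Expanding $\sigma$ and $\ell\sigma/\xi_\eta=\varrho(\xi_\eta/\xi_\ell)^{\alpha-1}$ in powers of $\varrho$, we obtain
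\begin{equation}\label{eq:SR}
\|S-A_\eta\|_W\le\|R\|_W=O(\ell^d),\qquad\|\ell S/\xi_\eta\|_W\le(\ell/\eta)^\epsilon\|R\|_W=O(n^\epsilon\ell^d).
\end{equation}

On $\overline\D$, the argument $\alpha\arg\xi_\eta+(1-\alpha)\arg\xi_\ell$ of $\sigma\bar\varrho$ lies in $(-\pi/2,\pi/2)$. Where $|1-\omega|\le\ell/2$, it stays away from $\pm\pi/2$, and $|\varrho|\ge2/3$. Elsewhere $|\sigma|\ge c$. Therefore
\begin{equation}\label{eq:D}
D:=|S+R|^2-|R|^2\ge c|A_\eta|^2|\sigma|\quad\text{on }\overline\D.
\end{equation}
The functions $S$ and $R$ are holomorphic and uniformly bounded for $|z|<1+\eta$. Replacing them by $S^{[n/2]}$ and $R^{[n/2]}$ changes them by $O(\exp(-cn^\epsilon))$ in $W$. We make this replacement, which preserves \eqref{eq:D} and the $O$-bounds in \eqref{eq:SR}. Define
\[
\varphi:=S+R+z^n\overline R=(S+R)(1+\mathsf s),\qquad\mathsf s:=z^n\overline R/(S+R).
\]
The function $\mathsf s$ is holomorphic near $\overline\D$, with $|\mathsf s|<1$ on $\T$ and $|\mathsf s(z)|\le|z|^{n/2}$. So the polynomial $\varphi$ has degree at most $n$ and no zeros in $\overline\D$. On $\T$,
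\[
|\varphi|^{-2}=D^{-1}\operatorname{Re}\frac{1-\mathsf s}{1+\mathsf s}.
\]
The last factor is a positive harmonic function, uniformly bounded on $|z|=1-1/n$. Its integral over any arc of length $1/n$ is therefore $O(1/n)$. The function $|A_\eta|^{-2}|\sigma|^{-1}$ varies by a bounded factor on such arcs, and its integral over $|z-1|\le\delta$ is $O(\delta^{1-2d})$ for $\delta\ge\ell$. By \eqref{eq:D}, the same bound holds for $|\varphi|^{-2}$. Since $\varphi\to A_0$ uniformly, we conclude that
\begin{equation}\label{eq:mass}
\int|\varphi|^{-2}\to\int|A_0|^{-2}.
\end{equation}

\subsection*{Step 2: the new entry $A$}
Choose $c_1>c_2>0$ with $c_1c_2=1+\eta$ and $(c_1-c_2)^2=\eta^2+\ell^2$. Put $\varphi^\#:=z^n\overline\varphi$ and
\[
\sfa:=\frac{c_1-c_2\omega}{\xi_\eta},\qquad\sfb:=\frac{\ell\omega}{\xi_\eta},\qquad A':=\sfa\varphi-\sfb\varphi^\#,\qquad A:=A'E.
\]
Then $|\sfa|^2-|\sfb|^2=1$ on $\T$. By Rouch\'e's theorem, $A'$ has no zeros in $\overline\D$, so $A$ has the required form. For $w':=|A'|^{-2}$, we have
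\[
w'=|\varphi|^{-2}+2\operatorname{Re}\frac{z^n\sfb}{\varphi A'}.
\]
As $\sfb(0)=0$, this gives $\int w'=\int|\varphi|^{-2}$, $\int|\varphi|^2w'=1$, and
\begin{equation}\label{eq:V}
\varphi w'=z^n\sfb/A'+(\text{a function with frequencies}\le0).
\end{equation}

We show that $A$ is close to $A_0$. We have
\begin{gather*}
A'=(\sfa-\sfb)\varphi+\sfb(S-z^n\overline S),\\
\sfa-\sfb=c_1+\frac{(c_1-c_2-\ell)\omega-c_1\eta}{\xi_\eta},
\end{gather*}
where $c_1=1+O(\ell)$ and $0\le c_1-c_2-\ell\le\eta$. Also $\|\eta/\xi_\eta\|_W=1$ and $\|\overline{\xi_\eta}/\xi_\eta\|_W\le3$. So \eqref{eq:SR} yields
\[
\|A'-A_\eta\|_W=O(n^\epsilon\ell^d)=O(n^{-\beta-2\epsilon}).
\]
The coefficients of $A'$ and $A_\eta$ with $k>2n$ are $O((1+\eta)^{n-k})$. Hence $\|A'-A_\eta\|_{W_\beta}\to0$. Using \eqref{eq:E} and $\|FE\|_{W_\beta}\le\|F\|_{W_\beta}\|E\|_W+\|F\|_W\|E\|_{W_\beta}$, we get $\|A-A_0\|_{W_\beta}\to0$.

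Let $I$ be the arc $|z-1|\le\ell/2$. On $I$, we have $|\sfb|\le3$, hence $|A'|\ge|\varphi|/7$. We also have $|\varphi|\ge|S+R|-|R|\ge c|A_\eta|$ there, by \eqref{eq:D}. Thus $|A|^{-2}\le K|A_0|^{-2}$ on $I$. Moreover,
\[
|E|^{-2}=(1+\eta+\eta^2|1-z|^{-2})^d,
\]
which is $1+O(\eta^{1/2})$ off $I$ by \eqref{eq:par}. So \eqref{eq:mass} gives $\int|A|^{-2}\to\int|A_0|^{-2}$. By Scheff\'e's lemma, $|A|^{-2}\to|A_0|^{-2}$ in $L_1$.

Splitting the circle in the same way, and using $\int|\varphi|^2w'=1$, $\|\sfb\|_2\asymp\ell\eta^{-1/2}$ and \eqref{eq:E}, we obtain
\begin{equation}\label{eq:err}
\|\varphi(1-|E|^2)/A\|_2+\|\sfb(1-E)\|_2=O(\eta^{1/2}).
\end{equation}

\subsection*{Step 3: the finite predictor}
Let $m:=n/2$, and replace $p_1$ by $p_1+\kappa z^m$. This change tends to zero in $W_\beta$, so the new model tends to the old one. Its entry $g$ is $g_0+g'$. Here $g_0$ is a polynomial of bounded degree with bounded coefficients and $g_0(0)=0$, and
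\[
g'=\kappa z^m\overline{A^{[m-1]}}.
\]
Let $u$ be $\varphi(0)$ times the second row of $\Phi_n$, and put
\[
G:=\kappa z^m\sfb^{[m/2]},\qquad\tilde u:=(-G,\ \varphi+Gg_0).
\]
For large $n$, we have $u-\tilde u\in\cP_n$. Also $\|G\|_2\asymp\kappa\ell\eta^{-1/2}$, so $\eta^{1/2}=o(\|G\|_2)$ by \eqref{eq:par}. For $v\in\cP_n$ with $\|v\|_w\le1$,
\[
\langle\tilde u,v\rangle_w=-\langle G,v_1\rangle+\int(\varphi-Gg')\,\overline{(v_1g+v_2)}\,|A|^{-2}.
\]
Since $|g'|\le\kappa(|A|+Kn^{-\beta})$ and $\|G\|_\infty\le n^{1/2}\|G\|_2$, we have $\|Gg'/A\|_2=o(\|G\|_2)$ by \eqref{eq:par}. After dropping $Gg'$, we may replace $|A|^{-2}$ by $w'=|E|^2|A|^{-2}$ at a cost $O(\eta^{1/2})$, by \eqref{eq:err}. Thus
\[
\langle\tilde u,v\rangle_w=\langle\varphi w'\overline{g'}-G,v_1\rangle+\langle\varphi w',v_1g_0+v_2\rangle+o(\|G\|_2).
\]

By \eqref{eq:V}, the second term involves only a bounded number of frequencies, just above $n$. The coefficients of $\sfb$ are at most $\ell$ and $1/A'$ is bounded in $H_2$, so this term is $O(\ell)=O(\eta^{1/2})$.

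In the first term, only the frequencies in $[1,n]$ matter. We have $\overline{g'}=\kappa z^{-m}A^{[m-1]}$, and $A^{[m-1]}/A'-E$ vanishes to order $m$ at the origin. By \eqref{eq:V}, the part of $\varphi w'\overline{g'}$ with frequencies in $[1,n]$ is therefore $\kappa z^m(\sfb E)^{[m]}$. By \eqref{eq:err} and the geometric decay of $\hat\sfb$, it differs from $G$ by $O(\eta^{1/2})$ in $L_2$.

Now \eqref{eq:approx} gives $\|u_1+G\|_2=o(\|G\|_2)$. The coefficients of $G$ are at most $\kappa\ell$ in modulus, so
\[
\tfrac12\|G\|_2^2\le|\langle u_1,G\rangle|\le\kappa\ell\,\|u_1\|_W.
\]
The $(2,1)$ entries of the $\phi_k$ vanish, and $\varphi(0)\to p(0)\neq0$. Hence $\varepsilon_n\ge c\|u_1\|_W\ge c\kappa\ell/\eta$, which exceeds $n^e$ for large $n$ by \eqref{eq:par}. Lemma \ref{lem:glue} completes the proof. \hfill$\Box$

\end{document}
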